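\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mbs}{\mathbb{S}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\vr}{\varepsilon}
\newcommand{\inp}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title{A Liouville theorem and a Morse index gap for the spinorial Yamabe equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
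We study the solutions of $D\psi=|\psi|^{2/(n-1)}\psi$ on $\R^n$, $n\geq3$, which are the blow-up profiles of the spinorial Yamabe problem. With no assumption at infinity, we prove that a nontrivial solution either comes from a Killing spinor on the round sphere and has Morse index one, or has Morse index at least $2^{[n/2]+1}+1$. We also prove a spinorial analogue of Obata's uniqueness theorem, with the first eigenvalue condition in place of positivity. As a consequence, on a closed spin manifold without harmonic spinors, a min-max scheme with at most $2^{[n/2]+1}$ parameters can lose compactness only through standard bubbles, however high its level. If this level is not a multiple of the bubble energy, the equation has a nontrivial solution.

\medskip
\noindent{\bf MSC 2020:} Primary: 53C27; Secondary: 35B33, 35B53, 58E05, 58J50

\medskip
\noindent{\bf Keywords.} Spinorial Yamabe equation; Liouville theorem; Morse index; twistor spinors; blow-up
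\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian spin manifold of dimension $n\geq3$, either closed or equal to $\R^n$. Its spinor bundle $\mbs(M)$ has complex rank $N=2^{[n/2]}$. We write $D$ for the Dirac operator and $\inp\cdot\cdot$ for the real part of the Hermitian product. The spinorial Yamabe equation is
\begin{equation}\label{SY}
D\psi=|\psi|^{n^*-2}\psi,\qquad n^*=\frac{2n}{n-1}.
\end{equation}
Solutions are always understood to be of class $C^1$. Away from the zeros of a solution $\psi$, the conformal metric $g_\psi=|\psi|^{4/(n-1)}g$ carries an eigenspinor of length one for the eigenvalue $1$. The equation is variational, with action
\[
\cl(\psi)=\frac12\int_M\inp{D\psi}\psi-\frac1{n^*}\int_M|\psi|^{n^*},
\]
and the energy of a solution is $\cl(\psi)=\frac1{2n}\int|\psi|^{n^*}$. Killing spinors on the round sphere give, by stereographic projection, the solutions
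\begin{equation}\label{bubble}
\psi(x)=\frac{(n\lambda)^{\frac{n-1}2}\,\big(\lambda-(x-a)\big)\cdot\gamma}{\big(\lambda^2+|x-a|^2\big)^{\frac n2}},\qquad \lambda>0,\quad a\in\R^n,\quad|\gamma|=1,
\end{equation}
on $\R^n$. We call them \emph{Killing bubbles}. Their energy is $\mu=\frac1{2n}(\frac n2)^n\omega_n$, where $\omega_n$ is the volume of the unit $n$-sphere.

On a closed manifold the lowest min-max level of $\cl$ is at most $\mu$ \cite{AGHM}, and Ammann \cite{Ammann} proved that \eqref{SY} is solvable when it is less than $\mu$. The strict inequality is known under additional hypotheses, for instance on the mass endomorphism \cite{AHM}, but not in general; see \cite{WX} for the present state of this question. Bartsch and Xu \cite{BX} avoided it on product manifolds, where a separation of variables makes the problem subcritical. Without such a structure one has to work at or above the level $\mu$. There, by a theorem of Isobe \cite{Isobe}, any finite energy solution on $\R^n$ may split off from a Palais-Smale sequence.

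Little is known about these solutions. Borrelli, Malchiodi and Wu \cite{BMW} showed that those of energy $\mu$ are Killing bubbles. Xu \cite{Xu} recently estimated from below the gap between $\mu$ and the next energy, and used it to exclude concentration in a variational construction. Both are rigidity results at low energy. There are infinitely many solutions of higher energy \cite{Maalaoui}, and there is no maximum principle that would select a class of ``positive'' ones.

The purpose of this paper is to show that Killing bubbles are singled out by their Morse index and by their position in the spectrum, with no restriction on the energy.

Since $\cl$ is strongly indefinite, we define the index through the dual action. For a spinor field $\psi$ put
\[
V=|\psi|^{\frac2{n-1}},\qquad B_\psi\phi=V\Big(\phi+\frac2{n-1}\frac{\inp\phi\psi}{|\psi|^2}\psi\Big),
\]
so that $B_\psi$ is the derivative of the nonlinearity. Let $G=D^{-1}$; on a closed manifold we assume that $\ker D=0$. Let $\cf_\psi$ be the space of compactly supported measurable spinor fields $f$ which vanish where $\psi$ does and satisfy $\int|f|^2/V<\infty$. Such integrals are taken over $\{\psi\neq0\}$. On $\cf_\psi$ we consider
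\begin{equation}\label{hess}
\cq_\psi(f)=\int\inp{B_\psi^{-1}f}f-\int\inp f{Gf}.
\end{equation}
The \emph{Morse index} $\ind(\psi)$ of a solution is the supremum of the dimensions of the real subspaces on which $\cq_\psi$ is negative definite. On a closed manifold it equals the usual Morse index of the reduced functional of \cite{BX}, by Lemma \ref{dual} below.

\subsection{An illustrative example}

For $n=3$ the equation reads $D\psi=|\psi|\psi$, and three kinds of entire solutions are at hand. First, there are the Killing bubbles. Second, the unit sphere $S^3$ carries eigenspinors of constant length for the eigenvalue $5/2$ \cite{MS}. They give solutions on $\R^3$ which have finite energy and no zeros, and whose length is that of a Killing bubble up to a constant factor. Third, a solution of the planar limit equation of \cite{BX}, multiplied by a phase in the third variable, is a bounded solution of infinite energy. The Morse index separates these three kinds.

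\begin{Thm}\label{thm3d}
Let $\psi\neq0$ solve $D\psi=|\psi|\psi$ on $\R^3$. If $\ind(\psi)\leq4$, then $\psi$ is a Killing bubble and $\ind(\psi)=1$. If $\psi$ has infinite energy, then $\ind(\psi)=\infty$.
\end{Thm}

\begin{Rem}\label{rem3d}
The second example shows that the absence of zeros is not the right substitute for positivity. What distinguishes it from a Killing spinor is that $5/2$ is not the first positive eigenvalue: the eigenvalue $3/2$, of multiplicity $N=2$, lies below it. We shall see that $N$ lower eigenvalues are always present, in every dimension. The example shows that this number is optimal for $n=3$.
\end{Rem}

\subsection{Full statement of the results}

Our main result contains Theorem \ref{thm3d}.

\begin{Thm}\label{main}
Let $n\geq3$, and let $\psi\neq0$ be any solution of \eqref{SY} on $\R^n$.
\begin{itemize}
\item[$(1)$] If $\ind(\psi)<\infty$, then $\psi$ has finite energy.
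\item[$(2)$] If $\psi$ is a Killing bubble, then $\ind(\psi)=1$.
\item[$(3)$] If $\psi$ is not a Killing bubble, then $\ind(\psi)\geq2^{[n/2]+1}+1$.
\end{itemize}
\end{Thm}

The next theorem is the spectral counterpart. If $M$ is closed and $\ker D=0$, the \emph{eigenvalues of $g_\psi$} are the reciprocals of the nonzero eigenvalues of the compact self-adjoint operator $\sqrt V\,G\sqrt V$ on $L^2(M,\mbs(M))$, counted with complex multiplicity. When $\psi$ has no zeros they are the Dirac eigenvalues of the metric $g_\psi$. The number $1$ is always one of them.

\begin{Thm}\label{obata}
Let $n\geq3$, and let $\psi\neq0$ be a solution of \eqref{SY} on a closed manifold $M$. Assume one of the following.
\begin{itemize}
\item[$(a)$] $M$ is the round sphere, and $g_\psi$ has fewer than $N$ eigenvalues in $(0,1)$.
\item[$(b)$] $M$ carries a real Killing spinor with nonzero Killing number, and $g_\psi$ has fewer than $\tau$ eigenvalues in $(-1,1)$, where $\tau$ is the complex dimension of the space of twistor spinors.
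\end{itemize}
Then $\psi$ has no zeros, and the associated unit spinor is a Killing spinor of $g_\psi$. The same holds if $\psi$ takes values in $\mbs(M)\otimes\C^r$ for some $r\geq1$.
\end{Thm}

Thus a solution on the sphere which is a first eigenspinor of its own metric is a ground state. The vector valued version concerns the metrics that are critical, in their conformal class, for a normalized Dirac eigenvalue. They are described by families of eigenspinors with $\sum|\psi_i|^2$ constant; see \cite{KMP,Mar}. After scaling the metric, such a family solves \eqref{SY} with $V\equiv1$. Theorem \ref{obata}$(a)$ and conformal invariance therefore give:

\begin{Cor}
Let $g$ be a smooth metric conformal to the round metric on $S^n$, $n\geq3$, and let $1\le k\leq N$. If there are eigenspinors $\psi_1,\dots,\psi_r$ for the $k$-th positive Dirac eigenvalue of $g$ with $\sum|\psi_i|^2\equiv1$, then $g$ has constant curvature.
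\end{Cor}

We turn to arbitrary closed manifolds with $\ker D=0$. Let $\ch^+\oplus\ch^-$ be the spectral splitting of $H^{1/2}(M,\mbs(M))$, and let
\[
I(w)=\max_{v\in\ch^-}\cl(w+v),\qquad w\in\ch^+,
\]
be the reduced action. Given compact sets $\emptyset\neq P_0\subset P\subset\R^k$ and a continuous map $h_0:P_0\to\ch^+$, put $c=\inf_h\max_PI\circ h$, where $h:P\to\ch^+$ runs over the continuous extensions of $h_0$. If $c>\max_{P_0}I\circ h_0$, we call $c$ a \emph{min-max value with $k$ parameters}.

\begin{Thm}\label{closed}
Let $M$ be a closed spin manifold with $n\geq3$ and $\ker D=0$.
\begin{itemize}
\item[$(1)$] There is $C=C(M,g)$ such that $\cl(\psi)\leq C\ind(\psi)$ for every solution $\psi$.
\item[$(2)$] Let $c$ be a min-max value with $k$ parameters, or a limit of energies of solutions of index at most $k$. Then there are a solution $\psi_\infty$ on $M$, possibly zero, and nontrivial solutions $\Psi_1,\dots,\Psi_\ell$ on $\R^n$, $\ell\geq0$, such that
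\[
c=\cl(\psi_\infty)+\sum_{l=1}^\ell\cl(\Psi_l),\qquad\sum_{l=1}^\ell\ind(\Psi_l)\leq k.
\]
\item[$(3)$] If $k\leq2^{[n/2]+1}$, all the $\Psi_l$ are Killing bubbles, so that $c=\cl(\psi_\infty)+\ell\mu$ with $\ell\leq k$. In particular, \eqref{SY} has a nontrivial solution unless $c\in\{0,\mu,\dots,k\mu\}$.
\end{itemize}
\end{Thm}

\begin{Rem}
\begin{itemize}
\item[a)] For the mountain pass value, where $k=1$, part $(3)$ is Ammann's criterion. The point of $(3)$ is that $c$ may be arbitrarily large, and that the number of admissible parameters grows exponentially with the dimension.
\item[b)] Wei and Xu \cite{WX} constructed blow-up sequences on fixed manifolds, some with energy tending to infinity. By $(1)$, when $\ker D=0$ the Morse indices of such sequences tend to infinity.
\item[c)] We do not prove that \eqref{SY} is solvable on every closed spin manifold: we have not shown that a min-max value outside $\{0,\mu,\dots,k\mu\}$ always exists. Nor do we settle the conjecture in \cite{BX} on the symmetry of the ground states of their limit equation, which contains a mass term.
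\end{itemize}
\end{Rem}

It is instructive to compare with the scalar equation $-\Delta u=|u|^{4/(n-2)}u$. There, a finite energy solution of index one does not change sign, and positive solutions are classified by the theorems of Obata \cite{Obata} and of Caffarelli, Gidas and Spruck \cite{CGS}. Neither nodal domains nor moving planes are available for spinors. We use instead the real function $|\psi|^{n/(n-1)}$. It is a subsolution of a scalar equation, and it is a solution only for Killing bubbles. Multiplying it by constant spinors turns one negative direction of the scalar problem into $2N$ real negative directions of the Dirac problem.

Some of the ingredients are classical. The pointwise identity of Lemma \ref{kato} is the one behind Hijazi's inequality \cite{Hij}, and it also underlies \cite{BMW}. The use of twistor spinors for upper eigenvalue bounds goes back to Lichnerowicz \cite{Lic}; see also \cite{BFGK}. The passage from finite index to finite energy follows the pattern of Bahri and Lions \cite{BL} and Farina \cite{Farina}; for Morse indices and compactness in subcritical Dirac equations see Isobe \cite{Isobe2}. Proposition \ref{second} is a version of a theorem of Fang and Ghoussoub \cite{FG}.

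\subsection{Outline of the paper}

Section \ref{sec2} contains the identities that we need for the Dirac and twistor operators. In Section \ref{sec3} we set up the variational problem on a closed manifold, and produce Palais-Smale sequences with information on their index. The theorems are proved in Section \ref{sec4}. The key step is Proposition \ref{key}; it depends only on Section \ref{sec2}.

\section{Dirac and twistor operators}\label{sec2}

We refer to \cite{BFGK} for the background. Clifford multiplication satisfies $X\cdot X\cdot\phi=-|X|^2\phi$ and $\inp{X\cdot\phi}\phi=0$. In this section a solution $\psi$ may take values in $\mbs(M)\otimes\C^r$.

\subsection{The twistor operator}

The twistor operator is $\cp_X\phi=\nabla_X\phi+\frac1nX\cdot D\phi$. It satisfies
\begin{equation}\label{pyth}
|\cp\phi|^2=|\nabla\phi|^2-\tfrac1n|D\phi|^2 .
\end{equation}
The solutions of $\cp\chi=0$ are the twistor spinors. For $n\geq3$ they have the following properties \cite[Chapter 1]{BFGK}.
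\begin{itemize}
\item[(T1)] There is a smooth connection on $\mbs(M)\oplus\mbs(M)$ for which $(\chi,D\chi)$ is parallel, whenever $\chi$ is a twistor spinor on an open subset of $M$.
\item[(T2)] $D^2\chi=\frac n{4(n-1)}\Scal\,\chi$.
\item[(T3)] On $\R^n$, $\chi(x)=\alpha+x\cdot\beta$ with constant spinors $\alpha,\beta$.
\item[(T4)] For a positive function $V$, the field $V^{1/2}\chi$ is a twistor spinor of $V^2g$, under the usual identification of the spinor bundles.
\end{itemize}
By (T1), a nonzero twistor spinor on $M$ does not vanish on any open set.

Let $\psi$ solve \eqref{SY}, that is $D\psi=V\psi$ with $V^{n-1}=|\psi|^2$. It is smooth on $\Omega=\{\psi\neq0\}$. On $\Omega$ we put
\[
\chi_\psi=V^{-n/2}\psi,\qquad T=V^{n/2}\,\cp\chi_\psi ,
\]
and we set $T=0$ elsewhere. Note that $|\chi_\psi|^2=1/V$.

\begin{Lem}\label{kato}
Almost everywhere on $M$,
\[
|\nabla\psi|^2=\frac1nV^2|\psi|^2+\frac n{n-1}\big|\nabla|\psi|\big|^2+|T|^2 .
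\]
\end{Lem}

\begin{proof}
Both sides vanish almost everywhere outside $\Omega$. On $\Omega$ let $\kappa=\frac n{n-1}$ and $\xi=\nabla\log|\psi|$, so that $V^{n/2}=|\psi|^\kappa$. Then
\begin{align*}
V^n|\nabla\chi_\psi|^2&=|\nabla\psi|^2+(\kappa^2-2\kappa)|\xi|^2|\psi|^2,\\
V^n|D\chi_\psi|^2&=|V\psi-\kappa\,\xi\cdot\psi|^2=V^2|\psi|^2+\kappa^2|\xi|^2|\psi|^2 .
\end{align*}
Now use \eqref{pyth} and $\kappa^2-2\kappa-\kappa^2/n=-\kappa$.
\end{proof}

\begin{Lem}\label{rigid}
Let $\psi\neq0$ and $T\equiv0$. Then $\psi$ has no zeros, and the unit spinor $\psi/|\psi|$ is a Killing spinor of $g_\psi$. If $M=\R^n$, then $\psi$ has the form \eqref{bubble}.
\end{Lem}

\begin{proof}
The field $\chi=\chi_\psi$ is a twistor spinor on $\Omega$. Suppose that $\Omega\neq M$, and join a point of $\Omega$ to a nearest zero of $\psi$ by a geodesic segment. By (T1), $\chi$ stays bounded along the segment. So $V=|\chi|^{-2}$ is bounded away from zero on it, which is absurd. Hence $\Omega=M$. By (T4), $\psi/|\psi|=V^{1/2}\chi$ is a twistor spinor of $g_\psi=V^2g$. It is also an eigenspinor, hence a Killing spinor.

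On $\R^n$ write $\chi=\alpha+x\cdot\beta$. Since $\psi=|\chi|^{-n}\chi$, the equation becomes
\begin{equation}\label{alg}
-n|\chi|^2\beta-\tfrac n2\,\nabla|\chi|^2\cdot\chi=\chi .
\end{equation}
Thus $\beta\neq0$, and the quadratic polynomial $|\chi|^2$ attains its positive minimum at a point $a$. With $\lambda=n|\chi(a)|^2$, evaluating \eqref{alg} at $a$ gives $\chi(a)=-\lambda\beta$. It follows that $|\beta|^2=1/(n\lambda)$ and $\chi=(n\lambda)^{-1/2}(\lambda-(x-a))\cdot\gamma$, where $\gamma=-\beta/|\beta|$. This is \eqref{bubble}.
\end{proof}

\subsection{The Dirac operator}

Let $\sigma\in C^1_c(M)$. The Lichnerowicz formula in weak form, applied to the pair $\psi$, $\sigma\psi$, gives
\[
\int\Big(\sigma|\nabla\psi|^2+\frac{\Scal}4\sigma|\psi|^2+\frac12\inp{\nabla\sigma}{\nabla|\psi|^2}\Big)=\int\inp{D\psi}{D(\sigma\psi)}=\int\sigma V^2|\psi|^2 .
\]
Inserting Lemma \ref{kato} and multiplying by $\frac n{n-1}$, we obtain
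\begin{multline}\label{lich}
\int\sigma\Big(\frac{n^2}{(n-1)^2}\big|\nabla|\psi|\big|^2-V^2|\psi|^2\Big)\\
=-\frac n{n-1}\int\Big(\sigma|T|^2+\frac{\Scal}4\sigma|\psi|^2+\frac12\inp{\nabla\sigma}{\nabla|\psi|^2}\Big).
\end{multline}
We shall use \eqref{lich} together with the function
\[
u=V^{n/2}=|\psi|^{\frac n{n-1}} .
\]
It is of class $C^1$ on all of $M$, since the exponent exceeds one. On $\Omega$,
\begin{equation}\label{u}
\begin{gathered}
\frac{u^2}V=|\psi|^2,\qquad Vu^2=V^2|\psi|^2,\\
\frac{u\nabla u}V=\frac n{2(n-1)}\nabla|\psi|^2,\qquad\frac{|\nabla u|^2}V=\frac{n^2}{(n-1)^2}\big|\nabla|\psi|\big|^2 .
\end{gathered}
\end{equation}
In particular $|\nabla u|^2/V$ is locally bounded, so the zeros of $\psi$ will need no special treatment.

Put $q=\frac{2n}{n+1}$, the exponent conjugate to $n^*$. On $\R^n$ the inverse of $D$ is
\[
Gf(x)=-\frac1{\omega_{n-1}}\int_{\R^n}\frac{(x-y)\cdot f(y)}{|x-y|^n}\,dy .
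\]
On $\R^n$, and on a closed manifold with $\ker D=0$, the operator $G:L^q\to L^{n^*}$ is bounded and symmetric, and $GD\phi=\phi$ for Lipschitz $\phi$ with compact support. By H\"older's inequality,
\begin{equation}\label{holder}
|f|_q^2\leq|V|_n\int\frac{|f|^2}V ,
\end{equation}
where $|\cdot|_s$ denotes the $L^s$ norm. The local version of \eqref{holder} shows that \eqref{hess} is well defined.

A harmonic spinor in $L^{n^*}(\R^n)$ vanishes. This has two consequences. First, $D\,C_c^\infty(\R^n)$ is dense in $L^q(\R^n)$. Second, $G(V\psi)=\psi$ for every solution of finite energy.

\section{Variational setting}\label{sec3}

In this section $M$ is closed and $\ker D=0$.

\subsection{The Lagrangian and the reduced action}

We give $\ch=H^{1/2}(M,\mbs(M))=\ch^+\oplus\ch^-$ the norm $\|\phi\|^2=\int\inp{|D|\phi}\phi$ and the corresponding product $(\cdot,\cdot)$. The functional $\cl$ is of class $C^2$, and
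\[
\cl''(\psi)[\phi,\phi]=\|\phi^+\|^2-\|\phi^-\|^2-\int\inp{B_\psi\phi}\phi .
\]
Since $n^*-2\leq1$, we have $|B_\psi-B_{\psi'}|_n\leq C|\psi-\psi'|_{n^*}^{n^*-2}$. So $\cl''$ is uniformly continuous.

The reduction is carried out as in \cite[Proposition 3.4]{BX}. For $w\in\ch^+$ the function $v\mapsto\cl(w+v)$ is strongly concave on $\ch^-$. Its maximizer $v_w$ satisfies $\|v_w\|^2\leq\frac2{n^*}|w|_{n^*}^{n^*}$, and it is a $C^1$ function of $w$ by the implicit function theorem. With $\psi_w=w+v_w$, the functional $I(w)=\cl(\psi_w)$ is of class $C^2$, $\|I'(w)\|=\|\cl'(\psi_w)\|$, and
\begin{equation}\label{Ihess}
I''(w)[\xi,\xi]=\max_{v\in\ch^-}\cl''(\psi_w)[\xi+v,\xi+v].
\end{equation}
The maximizer in \eqref{Ihess} is the derivative of $w\mapsto v_w$ in the direction $\xi$. Its norm is at most $C\|\xi\|$ for $w$ in a bounded set. Hence $I$ and $I''$ are uniformly continuous on bounded sets.

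Finally, the set $\{|I-c|\leq1,\ \|I'\|\leq1\}$ is bounded for every $c$. Indeed, for $\psi=\psi_w$ with $w$ in this set, testing $\cl'(\psi)$ with $\psi$ and with $\psi^+-\psi^-$ gives $|\psi|_{n^*}^{n^*}\leq C(1+\|\psi\|)$ and $\|\psi\|\leq1+C|\psi|_{n^*}^{n^*-1}$.

\begin{Lem}\label{dual}
Let $w\in\ch^+$ and $\psi=\psi_w$.
\begin{itemize}
\item[$(1)$] If $\cq_\psi(f)\leq-\delta|f|_q^2$ on a subspace $F\subset\cf_\psi$, with $\delta>0$, then $I''(w)[\xi,\xi]\leq-c_0\delta\|\xi\|^2$ on a subspace of $\ch^+$ of the same dimension. Here $c_0>0$ depends only on $(M,g)$.
\item[$(2)$] If $\psi$ is a solution, then $\ind(\psi)$ is the Morse index of $I$ at $w$.
\end{itemize}
\end{Lem}

\begin{proof}
For $f\in L^q$ write $Gf=a+b\in\ch^+\oplus\ch^-$. Then $\|Gf\|\leq C|f|_q$ and
\[
\int\inp f\phi=(a,\phi^+)-(b,\phi^-),\qquad\int\inp f{Gf}=\|a\|^2-\|b\|^2 .
\]
Let $f\in F$ and $\phi=a+v$ with $v\in\ch^-$. From $\inp{B_\psi\phi}\phi\geq2\inp f\phi-\inp{B_\psi^{-1}f}f$ we get
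\[
\cl''(\psi)[\phi,\phi]\leq-\|a\|^2-\|v\|^2+2(b,v)+\int\inp{B_\psi^{-1}f}f\leq\cq_\psi(f).
\]
By \eqref{Ihess}, $I''(w)[a,a]\leq-\delta|f|_q^2\leq-c_0\delta\|a\|^2$. The first of these inequalities also shows that $f\mapsto a$ is injective on $F$. This proves $(1)$.

Conversely, let $\xi\in\ch^+$, let $v$ be the maximizer in \eqref{Ihess}, and put $f=B_\psi(\xi+v)\in\cf_\psi$. The equation for $v$ says that $b=v$. Hence $I''(w)[\xi,\xi]=\|\xi\|^2-(a,\xi)$, and
\[
\cq_\psi(f)=(a,\xi)-\|a\|^2=I''(w)[\xi,\xi]-\|\xi-a\|^2 .
\]
So the linear map $\xi\mapsto f$ sends negative subspaces injectively to negative subspaces. Together with $(1)$ this proves $(2)$.
\end{proof}

\subsection{Palais-Smale sequences}

We include a proof of the next statement because the level sets of $I$ are unbounded, while $I''$ is uniformly continuous only on bounded sets.

\begin{Prop}\label{second}
Let $c$ be a min-max value with $k$ parameters. There are $w_j\in\ch^+$ with $I(w_j)\to c$ and $I'(w_j)\to0$, such that the inequality $I''(w_j)[\xi,\xi]\leq-\frac1j\|\xi\|^2$ holds on no subspace of dimension $k+1$.
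\end{Prop}

\begin{proof}
Suppose not. Then there is $\delta\in(0,1)$ such that every point $z$ of the bounded set
\[
Z=\{|I-c|\leq\delta,\ \|I'\|\leq\delta\}
\]
has a subspace $E_z$ of dimension $k+1$ on which $I''(z)[\xi,\xi]\leq-\delta\|\xi\|^2$. Decreasing $\delta$, we may assume that $I\circ h_0<c-2\delta$. Choose $r\in(0,1)$ such that, whenever $z\in Z$ and $\|w-z\|\leq4r$,
\[
|I(w)-c|<2\delta,\qquad I''(w)[\xi,\xi]\leq-\tfrac\delta2\|\xi\|^2\quad\text{for }\xi\in E_z .
\]
Put $s=r/(2k+2)$. Given $\vr>0$, take an extension $h$ of $h_0$ with $I\circ h\leq c+\vr$, and let $A=\{t\in P:\dist(h(t),Z)\leq r\}$.

The set $P$ has covering dimension at most $k$. So $A$ is covered by finitely many open subsets $U_i$ of $P$, such that no point lies in more than $k+1$ of them and each $h(U_i)$ lies within distance $3r$ of a point $z_i\in Z$. In particular $U_i\cap P_0=\emptyset$. Choose continuous functions $\theta_i:P\to[0,1]$, supported in $U_i$, with $\max_i\theta_i=1$ on $A$.

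We modify $h$ once for each $i$, moving only the points of $U_i$, each by at most $s$. The total displacement never exceeds $r/2$. Let $h'$ be the map obtained before step $i$, and let $\pi(t)$ be the orthogonal projection of $\nabla I(h'(t))$ onto $E_{z_i}$. The map $-\pi/\|\pi\|$ sends the closed set $\{\|\pi\|\geq\vr\}$ to the unit sphere of $E_{z_i}$, which is a $k$-sphere. Since $\dim P\leq k$, it extends to a continuous map $e$ from $P$ to this sphere \cite[Theorem VI 4]{HW}. We have $I'(h')[e]\leq\vr$ on $P$. Replace $h'$ by $h'+s\theta_ie$. By Taylor's formula,
\[
I(h'+s\theta_ie)\leq I(h')+\vr s\theta_i-\tfrac\delta4s^2\theta_i^2 .
\]
The final map $\tilde h$ extends $h_0$ and satisfies $I\circ\tilde h\leq c+2\vr$. On $A$ we have $I\circ\tilde h\leq c+2\vr-\delta s^2/4$, and outside $A$ we have $\dist(\tilde h,Z)\geq r/2$.

Let $0\le\zeta\le1$ be a smooth function, equal to $1$ on $[c-\frac\delta2,c+\frac\delta2]$ and supported in $[c-\delta,c+\delta]$. Apply to $\tilde h$ the flow of $-\zeta(I)\nabla I/\max\{\|\nabla I\|,\delta\}$ for the time $r/4$. This flow fixes $h_0(P_0)$, has speed at most one, and does not increase $I$. For $t\notin A$ the trajectory avoids $Z$. Along it $I$ therefore decreases at a rate of at least $\delta$, as long as $|I-c|\leq\delta/2$. For small $\vr$ we obtain an extension of $h_0$ on which $I<c$. This contradicts the definition of $c$.
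\end{proof}

We also need the description of the loss of compactness. Let $p\in M$ and let $\vr>0$ be small. We identify spinors at $\exp_p(\vr x)$ with spinors at $x\in\R^n$ by the Bourguignon-Gauduchon trivialization, as in \cite{AGHM,BX}. The \emph{rescaling} of $\psi$ at $(p,\vr)$ is the field $x\mapsto\vr^{(n-1)/2}\psi(\exp_p(\vr x))$.

\begin{Prop}[Isobe {\cite[Section 5]{Isobe}}]\label{isobe}
Let $(\psi_j)$ be a Palais-Smale sequence for $\cl$ at a level $c$. After passing to a subsequence, there are a solution $\psi_\infty$ on $M$, nontrivial finite energy solutions $\Psi_1,\dots,\Psi_\ell$ on $\R^n$ with $\ell\geq0$, points $p_j^l\in M$ and scales $\vr_j^l\to0$ with the following properties. For $l\neq m$,
\begin{equation}\label{orth}
\frac{\vr_j^l}{\vr_j^m}+\frac{\vr_j^m}{\vr_j^l}+\frac{\dist(p_j^l,p_j^m)}{\vr_j^l}\to\infty .
\end{equation}
Up to an error tending to zero in $\ch$, the field $\psi_j-\psi_\infty$ is the sum of cut-off copies of the $\Psi_l$, placed at $p_j^l$ with scale $\vr_j^l$. Moreover $c=\cl(\psi_\infty)+\sum_l\cl(\Psi_l)$.
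\end{Prop}

It follows from \eqref{orth} that the rescalings of $\psi_j$ at $(p_j^l,\vr_j^l)$ converge to $\Psi_l$ locally in measure.

\section{Proof of the main results}\label{sec4}

\subsection{The equation on Euclidean space}

We begin with the test spinors that control the energy.

\begin{Lem}\label{cutoff}
Let $\psi$ be a solution on $\R^n$, or on a closed manifold with $\ker D=0$. For a Lipschitz function $\zeta\geq0$ with compact support put $f_\zeta=D(\zeta^{n/2}\psi)$. Then $f_\zeta\in\cf_\psi$, and $f_\zeta$, $f_{\zeta'}$ are orthogonal for $\cq_\psi$ whenever $\zeta\zeta'\equiv0$. If $\cq_\psi(f_\zeta)\geq0$, then
\begin{equation}\label{caccio}
\int\zeta^nV^n\leq C_n\int|\nabla\zeta|^n .
\end{equation}
\end{Lem}

\begin{proof}
With $\eta=\zeta^{n/2}$ we have $f_\zeta=\eta V\psi+\nabla\eta\cdot\psi$ and $Gf_\zeta=\eta\psi$. Both fields vanish almost everywhere on $\{\zeta=0\}$, which gives the orthogonality. The two terms of $f_\zeta$ are eigenvectors of $B_\psi$, with the eigenvalues $\frac{n+1}{n-1}V$ and $V$. Hence
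\[
\cq_\psi(f_\zeta)=\int V^{n-2}|\nabla\eta|^2-\frac2{n+1}\int\eta^2V^n .
\]
Since $|\nabla\eta|^2=\frac{n^2}4\zeta^{n-2}|\nabla\zeta|^2$, H\"older's inequality gives \eqref{caccio}.
\end{proof}

Next we consider the form of the linear eigenvalue problem,
\[
\cq^0_\psi(f)=\int\frac{|f|^2}V-\int\inp f{Gf}.
\]
Since $B_\psi\geq V$, we have $\cq_\psi\leq\cq_\psi^0$.

\begin{Prop}\label{key}
Let $\psi\neq0$ be a solution on $\R^n$ of finite energy, with values in $\mbs(\R^n)\otimes\C^r$, which is not of the form \eqref{bubble}. Then $\cq^0_\psi$ is negative definite on a complex $N$-dimensional space of compactly supported sections of $\mbs(\R^n)$.
\end{Prop}

\begin{proof}
Let $\eta\in C_c^\infty(\R^n)$ be real, and put $w=\eta u$. For a constant spinor $\gamma\in\C^N$ we define
\[
f_\gamma=Vw\,\gamma+\nabla w\cdot\gamma .
\]
This field depends complex linearly on $\gamma$, and $|f_\gamma|^2=(V^2w^2+|\nabla w|^2)|\gamma|^2$. By \eqref{u} it belongs to $\cf_\psi$.

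The second term of $f_\gamma$ is $D(w\gamma)$, and $G$ maps it to $w\gamma$. The kernel of $G$ is Clifford multiplication by a vector, so $G(Vw\gamma)=X\cdot\gamma$ for a real vector field $X$. Therefore $\inp{Vw\gamma}{G(Vw\gamma)}=0$ and $\inp{\nabla w\cdot\gamma}{w\gamma}=0$ pointwise. Only the two mixed terms remain, and they are equal because $G$ is symmetric:
\[
\int\inp{f_\gamma}{Gf_\gamma}=2|\gamma|^2\int Vw^2 .
\]
Consequently
\begin{equation}\label{scalar}
\cq_\psi^0(f_\gamma)=|\gamma|^2\int\Big(\frac{|\nabla w|^2}V-Vw^2\Big).
\end{equation}
By \eqref{u}, the integrand in \eqref{scalar} equals
\[
|\psi|^2|\nabla\eta|^2+\frac n{2(n-1)}\inp{\nabla\eta^2}{\nabla|\psi|^2}+\eta^2\Big(\frac{n^2}{(n-1)^2}\big|\nabla|\psi|\big|^2-V^2|\psi|^2\Big).
\]
We apply \eqref{lich} with $\sigma=\eta^2$. The terms containing $\nabla\eta^2$ cancel, and we find
\begin{equation}\label{keyid}
\cq_\psi^0(f_\gamma)=|\gamma|^2\Big(\int|\psi|^2|\nabla\eta|^2-\frac n{n-1}\int\eta^2|T|^2\Big).
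\end{equation}

Now take $\eta=1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\eta|\leq2/R$. By H\"older's inequality,
\[
\int|\psi|^2|\nabla\eta|^2\leq\frac4{R^2}\int_{B_{2R}}V^{n-1}\leq\frac CR\Big(\int V^n\Big)^{\frac{n-1}n}\to0\qquad\text{as }R\to\infty .
\]
By Lemma \ref{rigid}, $T\not\equiv0$. Since $T$ is continuous on $\Omega$, it is nonzero on an open set. So the bracket in \eqref{keyid} is negative for large $R$. Then $\gamma\mapsto f_\gamma$ is injective, and its image is the required space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)$ Let $\ind(\psi)<\infty$. There is $R_0$ such that $\cq_\psi(f_\zeta)\geq0$ for all $\zeta$ supported outside $B_{R_0}$. Otherwise we could choose inductively infinitely many $\zeta$ with disjoint supports and $\cq_\psi(f_\zeta)<0$, and Lemma \ref{cutoff} would give an infinite index. Apply \eqref{caccio} to a standard cut-off function which equals $1$ on $B_R\setminus B_{2R_0}$ and is supported in $B_{3R}\setminus B_{R_0}$. The right hand side is bounded independently of $R$. Hence $\int|\psi|^{n^*}=\int V^n<\infty$.

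For the other two parts we may thus assume that the energy is finite. By \eqref{holder}, the forms $\cq_\psi$ and $\cq^0_\psi$ extend continuously to the Hilbert space $\overline\cf_\psi$ of all fields with $\int|f|^2/V<\infty$ which vanish where $\psi$ does. The space $\cf_\psi$ is dense in it, so the index can be computed in $\overline\cf_\psi$. This space contains $f_0=V\psi$. Since $Gf_0=\psi$, the field $f_0$ lies in the kernel of the bilinear form associated with $\cq^0_\psi$, and
\begin{equation}\label{f0}
\cq_\psi(f_0)=-\frac2{n+1}\int V^n<0 .
\end{equation}

$(2)$ By \eqref{f0} the index is at least one. For a Killing bubble, $f_0$ maximizes $\int\inp f{Gf}/|f|_q^2$. This is the sharp inequality on the sphere, which follows from Hijazi's estimate \cite{Hij}; see \cite{Ammann,BMW}. Let $|f|\leq C|f_0|$ and $\int\inp f\psi=0$. Differentiating the quotient twice along $f_0+tf$, and using $|f_0|^{q-2}=1/V$ and $q-1=\frac{n-1}{n+1}$, we get $\cq_\psi(f)\geq0$. Such fields are dense in a hyperplane of $\overline\cf_\psi$. Hence the index is one.

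$(3)$ Let $F$ be the space given by Proposition \ref{key}. Its real dimension is $2N$. For $f\in F\setminus\{0\}$ and $t\in\R$,
\[
\cq_\psi(f+tf_0)\leq\cq^0_\psi(f+tf_0)=\cq^0_\psi(f)<0 .
\]
In particular $f_0\notin F$. Together with \eqref{f0}, this shows that $\cq_\psi$ is negative definite on $F\oplus\R f_0$, which has dimension $2N+1$.
\end{proof}

\subsection{Manifolds with twistor spinors}

\begin{proof}[Proof of Theorem \ref{obata}]
Let $K=\sqrt V\,G\sqrt V$. The eigenvalues of $g_\psi$ in $(0,1)$ correspond to the eigenvalues of $K$ greater than $1$. Those in $(-1,1)$ correspond to the eigenvalues of $K$ of modulus greater than $1$.

$(a)$ In stereographic coordinates the round metric is $e^{2\varphi}$ times the Euclidean one. The field $e^{(n-1)\varphi/2}\psi$ is a finite energy solution on $\R^n$. By the conformal covariance of $D$, both integrals in $\cq^0_\psi(f)$ are unchanged when $f$ is replaced by $e^{(n+1)\varphi/2}f$ and the sphere by $\R^n$. If the Euclidean solution has the form \eqref{bubble}, then $\psi$ is the image of a Killing spinor under a conformal transformation, and we are done. Otherwise Proposition \ref{key} gives a complex $N$-dimensional space of fields $\xi=f/\sqrt V\in L^2(S^n)$ on which $\int\inp{K\xi}\xi>|\xi|_2^2$ for $\xi\neq0$. Then $K$ has at least $N$ eigenvalues greater than $1$, contrary to the hypothesis.

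$(b)$ The scalar curvature is positive, so $\ker D=0$. Let $\chi$ be a twistor spinor, and let $\sigma=|\chi|^2$. The twistor equation, (T2) and the Lichnerowicz formula give
\begin{equation}\label{sigma}
\partial_X\sigma=\frac2n\inp{D\chi}{X\cdot\chi},\qquad\frac n2\Delta\sigma=|D\chi|^2-\frac n{4(n-1)}\Scal\,\sigma ,
\end{equation}
where $\Delta=\operatorname{div}\nabla$. By the first identity and \eqref{u},
\[
\frac{|D(u\chi)|^2}V=\frac{n^2}{(n-1)^2}\,\sigma\big|\nabla|\psi|\big|^2+\frac{n^2}{2(n-1)}\inp{\nabla\sigma}{\nabla|\psi|^2}+|\psi|^2|D\chi|^2 .
\]
We subtract $V|u\chi|^2=\sigma V^2|\psi|^2$, integrate, and apply \eqref{lich}:
\begin{multline*}
\int\Big(\frac{|D(u\chi)|^2}V-V|u\chi|^2\Big)=-\frac n{n-1}\int\sigma|T|^2\\
+\int\Big(\frac n2\inp{\nabla\sigma}{\nabla|\psi|^2}+|\psi|^2|D\chi|^2-\frac n{4(n-1)}\Scal\,\sigma|\psi|^2\Big).
\end{multline*}
The last integral vanishes, by an integration by parts and the second identity in \eqref{sigma}. The field $\xi=D(u\chi)/\sqrt V$, extended by zero, is bounded, and $K\xi=\sqrt V\,u\chi$. So we have proved that
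\[
|K\xi|_2^2-|\xi|_2^2=\frac n{n-1}\int|\chi|^2|T|^2 .
\]
If $T\not\equiv0$, the right hand side is positive for every $\chi\neq0$. The fields $\xi$ then form a complex space of dimension $\tau$, and $K$ has at least $\tau$ eigenvalues of modulus greater than $1$. This is excluded. Hence $T\equiv0$, and Lemma \ref{rigid} applies.

Both arguments are valid for $\psi$ with values in $\mbs(M)\otimes\C^r$.
\end{proof}

\subsection{Characterization of the concentration profiles}

It remains to carry the negative directions of the profiles back to the manifold.

\begin{Lem}\label{transplant}
In the situation of Proposition \ref{isobe}, let $d_l\leq\ind(\Psi_l)$ be nonnegative integers. Along a subsequence, there are $\delta>0$ and subspaces $F_j\subset\cf_{\psi_j}$ of dimension $\sum_ld_l$ on which $\cq_{\psi_j}(f)\leq-\delta|f|_q^2$.
\end{Lem}

\begin{proof}
We may assume that all the ratios $\vr_j^l/\vr_j^m$ converge in $[0,\infty]$. For a compactly supported field $\phi$ on $\R^n$, let $S_j^l\phi$ be the field on $M$ whose rescaling at $(p_j^l,\vr_j^l)$ is $\phi$. Put $R_j^l=(\vr_j^l)^{-1}S_j^l$. Up to factors tending to $1$, the map $S_j^l$ preserves the $L^{n^*}$ norm and $R_j^l$ preserves the $L^q$ norm. The expansion of $D$ in the Bourguignon-Gauduchon trivialization \cite[Proposition 3.2]{AGHM} gives
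\[
|DS_j^l\phi-R_j^lD\phi|_q\to0\qquad\text{for }\phi\in C_c^\infty(\R^n).
\]

We claim that, for bounded and compactly supported $f,f'$,
\begin{equation}\label{green}
\int_M\inp{R_j^lf}{GR_j^mf'}\to\delta_{lm}\int_{\R^n}\inp f{Gf'}.
\end{equation}
Indeed, choose $\phi\in C_c^\infty(\R^n)$ with $|f'-D\phi|_q$ small. Then
\[
|GR_j^mf'-S_j^m\phi|_{n^*}+|Gf'-\phi|_{n^*}\leq C|f'-D\phi|_q+o(1).
\]
If $l=m$, the integral $\int\inp{R_j^lf}{S_j^m\phi}$ tends to $\int\inp f\phi$. If $l\neq m$ it tends to zero by \eqref{orth}: either the supports are eventually disjoint, or the integral is bounded by a positive power of the ratio of the smaller scale to the larger one. This proves \eqref{green}.

By truncation, we find spaces $F^l$ of dimension $d_l$ on which $\cq_{\Psi_l}$ is negative definite, and which consist of bounded fields supported in a compact set $C^l\subset\{\Psi_l\neq0\}$. Let $C_j^l\subset C^l$ be the set where the rescaling of $\psi_j$ differs from $\Psi_l$ by at most $\tau_j$. If $\tau_j\to0$ slowly enough, the measure of $C^l\setminus C_j^l$ tends to zero. For $f=(f^l)\in\bigoplus_lF^l$ put
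\[
f_j=\sum_lR_j^l\big(1_{C_j^l}f^l\big).
\]
For large $j$ the images of the sets $C_j^l$ in $M$ are pairwise disjoint. For comparable scales this follows from \eqref{orth}. For other pairs it holds because $|\psi_j|$ is comparable to $(\vr_j^l)^{-(n-1)/2}$ on the image of $C_j^l$. On these images the rescaled endomorphisms $B_{\psi_j}^{-1}$ converge uniformly to $B_{\Psi_l}^{-1}$. The factors $1_{C_j^l}$ change the summands of $f_j$ by $o(1)$ in $L^q$. With \eqref{green} we conclude that $f_j\in\cf_{\psi_j}$ and
\[
\cq_{\psi_j}(f_j)\to\sum_l\cq_{\Psi_l}(f^l),\qquad|f_j|_q^q\to\sum_l|f^l|_q^q .
\]
Since $\bigoplus_lF^l$ is finite dimensional, the convergence is uniform on its unit sphere. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
$(1)$ Let $\psi\neq0$. Then $\ind(\psi)\geq1$ by \eqref{f0}, which also holds on $M$. We may assume that the index is finite, and we put $k=\ind(\psi)+1$.

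We apply a theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{GNY} to the nonatomic measure $\nu=V^n\,d\mathrm{vol}$. It gives $c_1=c_1(M,g)>0$ and $k$ annuli $A_i=\{r_i\leq\dist(\cdot,a_i)<R_i\}$ with $\nu(A_i)\geq c_1\nu(M)/k$, such that the doubled annuli $\{r_i/2\leq\dist(\cdot,a_i)<2R_i\}$ are disjoint. Let $\zeta_i$ be the piecewise linear function of $\dist(\cdot,a_i)$ which is $1$ on $A_i$ and vanishes outside the doubled annulus. Then $\int|\nabla\zeta_i|^n\leq C(M,g)$.

The fields $f_{\zeta_i}$ are orthogonal for $\cq_\psi$, and their number exceeds the index. So $\cq_\psi(f_{\zeta_i})\geq0$ for some $i$, and \eqref{caccio} gives $\nu(A_i)\leq C$. Hence $2n\,\cl(\psi)=\nu(M)\leq Ck\leq2C\ind(\psi)$.

$(2)$ If $c$ is a min-max value, let $w_j$ be as in Proposition \ref{second}, and put $\psi_j=\psi_{w_j}$. In the other case let $\psi_j$ be the given solutions. In both cases $(\psi_j)$ is a Palais-Smale sequence at the level $c$, and Proposition \ref{isobe} gives the energy identity.

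Suppose that $\sum_l\ind(\Psi_l)>k$. By Lemma \ref{transplant} there are $\delta>0$ and subspaces of dimension $k+1$ on which $\cq_{\psi_j}(f)\leq-\delta|f|_q^2$. For solutions this contradicts $\ind(\psi_j)\leq k$. For the min-max sequence, Lemma \ref{dual}$(1)$ gives subspaces of dimension $k+1$ on which $I''(w_j)[\xi,\xi]\leq-c_0\delta\|\xi\|^2$. For large $j$ this contradicts Proposition \ref{second}.

$(3)$ If $k\leq2N$, every $\Psi_l$ has index at most $2N$. By Theorem \ref{main} it is a Killing bubble, with index one and energy $\mu$. Hence $\ell\leq k$ and $c=\cl(\psi_\infty)+\ell\mu$. If $c\notin\{0,\mu,\dots,k\mu\}$, then $\psi_\infty\neq0$.
\end{proof}

\end{document}
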